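\documentclass[11pt,english]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Gfun}{\mathcal{G}}
\newcommand{\Efun}{\mathcal{E}}
\newcommand{\Ffun}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eP}{e_{\mathrm{P}}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp energy thresholds for the spectral gap\\ in the Landau--Pekar equations}
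\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The electron Hamiltonian in the Landau--Pekar equations is known to keep a spectral gap for all times if the energy is close enough to its minimum $\eP<0$. We prove that this holds for all solutions of energy $E$ if and only if $E<\eP/4$. Below this threshold we determine the optimal gap to leading exponential order. For every $E\geq \eP/4$ and every coupling $\alpha$ we construct a solution that splits into two halves and whose gap tends to zero. For an electron starting in the ground state and for times of order $\alpha^2$, the sharp condition is $E<0$ instead. This extends the adiabatic theorem and the derivation from the Fr\"ohlich model to all such times at every negative energy.
\end{abstract}

\section{Introduction and Main Results}
\label{section1}

In the description of a polaron due to Landau and Pekar \cite{LP}, an electron with wave function $\psi_t\in H^1(\R^3)$ interacts with a classical polarization field $\varphi_t\in L^2(\R^3)$. For a coupling constant $\alpha>0$, the equations of motion are
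\begin{equation}\label{eq:LP}
i\partial_t\psi_t=h_{\varphi_t}\psi_t,\qquad i\alpha^2\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t},
\end{equation}
where
\begin{equation}
h_\varphi=-\Delta+V_\varphi,\quad V_\varphi=2B\Re\varphi,\quad \sigma_\psi=B|\psi|^2,\quad B=(2\pi)^{3/2}(-\Delta)^{-1/2}.
\end{equation}
Solutions are always normalized by $\|\psi_t\|_2=1$. They exist globally and conserve the energy
\begin{equation}
\Gfun(\psi,\varphi)=\langle\psi,h_\varphi\psi\rangle+\|\varphi\|_2^2 .
\end{equation}
Minimizing over $\varphi$, respectively over normalized $\psi$, gives the functionals
\begin{equation}
\Efun(\psi)=\|\nabla\psi\|_2^2-\|\sigma_\psi\|_2^2,\qquad \Ffun(\varphi)=e(\varphi)+\|\varphi\|_2^2,\qquad e(\varphi)=\inf\operatorname{spec}h_\varphi .
\end{equation}
By Lieb's theorem \cite{L}, their common minimum $\eP<0$ is attained at a pair $(\psi_{\rm P},\varphi_{\rm P})$ that is unique up to translations and a phase. We take $\psi_{\rm P}$ positive and radial. The subject of this paper is the spectral gap
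\begin{equation}
\Lambda(\varphi)=\inf\{\lambda-e(\varphi)\,:\,\lambda\in\operatorname{spec}h_\varphi,\ \lambda\neq e(\varphi)\}.
\end{equation}
It is positive exactly when $e(\varphi)<0$. In that case $h_\varphi$ has a unique positive normalized ground state, denoted by $\psi_\varphi$.

Both the adiabatic theorem of \cite{LRSS} and the derivation of \eqref{eq:LP} from the Fr\"ohlich model in \cite{LMRSS} need a lower bound on $\Lambda(\varphi_t)$ that is uniform in $\alpha$. Two such bounds are available. If $e(\varphi_0)<0$, the gap stays open for $|t|\le T\alpha^2$ with some small $T>0$ \cite[Lemma II.1]{LRSS}. Feliciangeli, Rademacher and Seiringer \cite{FRS} proved that for each $\Lambda<\Lambda(\varphi_{\rm P})$ one has $\Lambda(\varphi_t)\geq\Lambda$ for all $t$ and $\alpha$, provided the energy exceeds $\eP$ by a sufficiently small amount. Their argument is perturbative: it keeps $\varphi_t$ near a translate of $\varphi_{\rm P}$. We know of no later work that enlarges this class of data.

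Here we determine all energies at which the gap persists. For $E\geq\eP$ let
\begin{equation}
\Lambda_*(E)=\inf\{\Lambda(\varphi)\,:\,\varphi\in L^2(\R^3),\ \Ffun(\varphi)\le E\}.
\end{equation}

\begin{theorem}\label{thm:gap}
Let $\eP\le E<\eP/4$. Every solution of \eqref{eq:LP} with $\Gfun(\psi_0,\varphi_0)\le E$ satisfies
\begin{equation}\label{eq:main}
\Lambda(\varphi_t)\geq\Lambda_*(E)>0\quad\text{for all}\quad t\in\R,\ \alpha>0,
\end{equation}
and $\Lambda_*(E)$ is the largest constant with this property. With $\delta=\eP/4-E$ and a universal constant $C$,
\begin{equation}\label{eq:asymp}
\Big|\ln\Lambda_*(E)+\frac{\pi^2\sqrt{3|\eP|}}{2\delta}\Big|\le C\delta^{-3/4}.
\end{equation}
\end{theorem}

The number $\eP/4$ is the energy of two polarons at infinite distance, each carrying half of the charge. The exponent in \eqref{eq:asymp} describes tunneling between two such halves at the distance at which their Coulomb attraction equals $\delta$.

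By \eqref{eq:asymp}, no bound of the form \eqref{eq:main} holds for $E\geq\eP/4$. Each single solution might still keep a gap, with a constant depending on its initial data. Our second result excludes this at every such energy, also for the initial data used in \cite{LRSS,LMRSS}.

\begin{theorem}\label{thm:split}
Let $E\geq\eP/4$.
\begin{enumerate}
\item[(i)] For every $\alpha>0$ there are a solution of \eqref{eq:LP} with energy $E$ and constants $C,c>0$ such that
\[
\Lambda(\varphi_t)\le Ce^{-ct^{2/3}}\quad\text{for all}\quad t\geq0 .
\]
\item[(ii)] There are $\varphi_0\in L^2(\R^3)$ with $e(\varphi_0)<0$ and $\Ffun(\varphi_0)=E$, and constants $C,c>0$, such that the solutions with initial data $(\psi_{\varphi_0},\varphi_0)$ satisfy
\[
\lim_{\alpha\to\infty}\Lambda(\varphi_{\alpha^2s})\le Ce^{-cs^{2/3}}\quad\text{for all}\quad s\geq0 .
\]
\end{enumerate}
\end{theorem}

The solution in (i) splits into two half polarons whose distance grows like $t^{2/3}$. The surplus energy $E-\eP/4$ stays behind as a free oscillation of the field. Two-soliton solutions with this law of motion were found for the Hartree equation, which is the formal case $\alpha=0$, by Krieger, Martel and Rapha\"el \cite{KMR}; see \cite{W} for more solitons. We follow their scheme of building an accurate approximate solution and integrating backwards from infinity, and we use a localized momentum as in \cite{MM,KMR}.

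Two obstacles are specific to our problem. First, \eqref{eq:LP} has no Galilean symmetry, its energy does not control the momentum, and traveling waves are conjectured not to exist \cite{FRS2}. We therefore cut off the momentum at a time-dependent frequency. Second, the field left behind exchanges energy with the electron, which spoils the usual energy estimate. We use instead a classical analogue of the number of Bogoliubov excitations.

On the time scale $\alpha^2$ of the field, and for an electron starting in the ground state, the threshold is different.

\begin{theorem}\label{thm:slow}
For $\varphi_0\in L^2(\R^3)$ with $e(\varphi_0)<0$, consider the solutions of \eqref{eq:LP} with initial data $(\psi_{\varphi_0},\varphi_0)$.
\begin{enumerate}
\item[(i)] If $\Ffun(\varphi_0)<0$, then for every $T>0$
\begin{equation}\label{eq:slow}
\inf_{\alpha>0}\ \inf_{|t|\le T\alpha^2}\Lambda(\varphi_t)>0 .
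\end{equation}
\item[(ii)] For every $E\geq0$ there is such a $\varphi_0$ with $\Ffun(\varphi_0)=E$ for which \eqref{eq:slow} fails with $T=1$. If $E>0$, one can even arrange that $h_{\varphi_t}\geq0$ at $t=\alpha^2s_0$ for all $\alpha>0$, with a fixed $s_0\in(0,1)$.
\end{enumerate}
\end{theorem}

The three theorems are proved in Section~\ref{section3}. They supply the hypothesis of the following two known estimates, in which $\psi_0=\psi_{\varphi_0}$, $\alpha\geq1$, and $C$ depends on $\varphi_0$ and $\Lambda$.

\paragraph{Adiabatic theorem.} If the gap is at least $\Lambda>0$ between the times $0$ and $t$, then by \cite[Thm.~II.1]{LRSS}
\begin{equation}\label{eq:adiab}
\big\|\psi_t-e^{-i\int_0^t e(\varphi_u)\,du}\psi_{\varphi_t}\big\|_2\le C\alpha^{-2}(1+\alpha^{-2}|t|).
\end{equation}
(The statement there is for symmetric time intervals, but its proof involves only times between $0$ and $t$.)

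\paragraph{Effective dynamics for the Fr\"ohlich Hamiltonian.} Let $H_\alpha$ be the Fr\"ohlich Hamiltonian, $W$ the Weyl operator, $\Omega$ the phonon vacuum and $\Upsilon_t$ its Bogoliubov evolution, all as defined in \cite[Sec.~I]{LMRSS}. If the gap is at least $\Lambda>0$ on $[-|t|,|t|]$, then by \cite[Thm.~I.3 and Rem.~I.4]{LMRSS}
\begin{equation}\label{eq:norm}
\big\|e^{-iH_\alpha t}\psi_{\varphi_0}\otimes W(\alpha^2\varphi_0)\Omega-e^{-i\Theta_t}\psi_t\otimes W(\alpha^2\varphi_t)\Upsilon_t\big\|\le C\alpha^{-1}e^{C\alpha^{-2}|t|},
\end{equation}
where $\Theta_t=\int_0^t(\alpha^2\Im\langle\varphi_u,\partial_u\varphi_u\rangle+\|\varphi_u\|_2^2)\,du$. Theorems~\ref{thm:gap} and~\ref{thm:slow} thus have the following immediate consequence.

\begin{corollary}
Let $\Ffun(\varphi_0)<0$, $\psi_0=\psi_{\varphi_0}$ and $\alpha\geq1$. For every $T>0$, the bounds \eqref{eq:adiab} and \eqref{eq:norm} hold for $|t|\le T\alpha^2$, with $C$ depending only on $\varphi_0$ and $T$. If $\Ffun(\varphi_0)<\eP/4$, they hold for all $t\in\R$, with $C$ depending only on $\varphi_0$.
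\end{corollary}

\section{Properties of the Spectral Gap and of Two-Well States}
\label{section2}

The letters $C$ and $c$ stand for positive constants that may differ from line to line, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Preliminary Lemmas}

The operator $B^2$ is convolution with $2\pi^2|x|^{-1}$. The Sobolev and H\"older inequalities give
\begin{equation}\label{eq:basic}
\begin{gathered}
\|V_\varphi\|_6\le C\|\varphi\|_2,\qquad \|V_\varphi f\|_2\le C\|\varphi\|_2\|f\|_3,\\
\|B(fg)\|_2\le C\|f\|_3\|g\|_2,\qquad \|f\|_3^2\le C\|f\|_2\|\nabla f\|_2 .
\end{gathered}
\end{equation}
Hence an upper bound on $\Gfun(\psi,\varphi)$, with $\|\psi\|_2=1$, bounds $\|\psi\|_{H^1}$ and $\|\varphi\|_2$. On bounded subsets of $H^1$, the map $\psi\mapsto\sigma_\psi$ is Lipschitz from $L^2$ to $L^2$. The essential spectrum of $h_\varphi$ is $[0,\infty)$, and $e$, $\Lambda$ and $\Ffun$ are continuous on $L^2$ by the min-max principle. On the open set $\{e<0\}$, the map $\varphi\mapsto\psi_\varphi\in H^1$ is smooth by perturbation theory, and we have the ground state representation
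\begin{equation}\label{eq:gsr}
\langle f\psi_\varphi,(h_\varphi-e(\varphi))f\psi_\varphi\rangle=\int\psi_\varphi^2|\nabla f|^2\qquad\text{whenever } f\psi_\varphi\in H^1 .
\end{equation}

\begin{lemma}[Lemma 2.1 in \cite{FG}]\label{lem:wp}
For initial data in $H^1\times L^2$, the equations \eqref{eq:LP} have a unique global solution. It conserves $\|\psi_t\|_2$ and $\Gfun(\psi_t,\varphi_t)$.
\end{lemma}

The solution is continuous in $H^1\times L^2$. By \eqref{eq:basic} and Gronwall's lemma in $L^2\times L^2$, it is unique among all weak solutions bounded in $H^1\times L^2$. In the slow time $s=t/\alpha^2$, the field satisfies
\begin{equation}\label{eq:duhamel}
\varphi_{\alpha^2s}=e^{-is}\varphi_0-i\int_0^se^{-i(s-u)}\sigma_{\psi_{\alpha^2u}}\,du .
\end{equation}

Scaling shows that $e(\varphi_{\rm P})=3\eP$, $\|\varphi_{\rm P}\|_2^2=2|\eP|$, and
\begin{equation}\label{eq:scaling}
\Efun(\psi)\geq\eP\|\psi\|_2^6\qquad\text{for all }\psi\in H^1 .
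\end{equation}
The half polaron $Q(x)=\frac14\psi_{\rm P}(x/2)$ is a Schwartz function with $\|Q\|_2^2=1/2$, $\Efun(Q)=\eP/8$ and $\|\sigma_Q\|_2^2=|\eP|/4$. We set
\[
\mu=\tfrac34|\eP|,\qquad L_-=-\Delta-2(B^2Q^2)+\mu,\qquad L_+=L_--4QB^2Q ,
\]
where $QB^2Q$ is the operator $f\mapsto QB^2(Qf)$. The next lemma is Lenzmann's non-degeneracy theorem \cite{Le} together with its consequence in \cite[App.~A]{FRS}, rescaled to $Q$.

\begin{lemma}\label{lem:Lpm}
We have $\ker L_-=\operatorname{span}\{Q\}$ and $\ker L_+=\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\}$. Moreover, $\langle f,L_\pm f\rangle\geq c\|f\|_{H^1}^2$ for all $f\in H^1$ orthogonal to $Q$ and to $\ker L_\pm$.
\end{lemma}

For large $\alpha$ the field is governed by
\begin{equation}\label{eq:limit}
i\partial_s\phi_s=\phi_s+\sigma_{\psi_{\phi_s}},
\end{equation}
an ordinary differential equation with a smooth vector field on $\{e<0\}\subset L^2$. Its one-dimensional version was derived by Frank and Gang \cite{FG2}.

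\begin{lemma}\label{lem:limit}
A solution of \eqref{eq:limit} conserves $\Ffun$, and it can be continued as long as $e(\phi_s)$ stays away from $0$. If it exists on a compact interval $I\ni0$, then the solutions of \eqref{eq:LP} with initial data $(\psi_{\phi_0},\phi_0)$ satisfy $\sup_{s\in I}\|\varphi_{\alpha^2s}-\phi_s\|_2\le C\alpha^{-2}$ for large $\alpha$.
\end{lemma}

\begin{proof}
The gradient of $\Ffun$ is $2(\phi+\sigma_{\psi_\phi})$, so $\Ffun$ is conserved. Therefore $\partial_s\phi_s$ is bounded, and $\phi_s$ has a limit at any finite endpoint of its interval of existence. This proves the first claim.

By compactness there is a $\rho>0$ such that $1/\Lambda$ and the derivative of $\varphi\mapsto\sigma_{\psi_\varphi}$ are bounded on the $\rho$-neighborhood of $\{\phi_s:s\in I\}$. As long as $\|\varphi_{\alpha^2s}-\phi_s\|_2<\rho$, the bound \eqref{eq:adiab} gives $\|\sigma_{\psi_t}-\sigma_{\psi_{\varphi_t}}\|_2\le C\alpha^{-2}$. Then \eqref{eq:duhamel} and Gronwall's lemma give $\|\varphi_{\alpha^2s}-\phi_s\|_2\le C\alpha^{-2}$. For large $\alpha$ this is less than $\rho/2$, so it holds on all of $I$.
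\end{proof}

\subsection{Lower bound on the spectral gap}

In this subsection $\Ffun(\varphi)<\eP/4$, and all constants are universal. Thus $\|\varphi\|_2\le C$, and $\kappa=|e(\varphi)|^{1/2}$ satisfies $c\le\kappa\le C$. The idea of bounding a gap by means of \eqref{eq:gsr} and pointwise estimates on the ground state is classical, see \cite{KS}. We need a Harnack inequality with the exact exponential rate.

\begin{lemma}\label{lem:harnack}
If $\ell\geq1$ and $|x-z|\le\ell$, then $\psi_\varphi(x)\le e^{\kappa\ell+C\ell^{3/4}}\psi_\varphi(z)$.
\end{lemma}

\begin{proof}
Let $b_u$, $0\le u\le\tau$, be the Brownian bridge from $z$ to $y$ associated with $e^{\tau\Delta}$. The density of $b_u$ has $L^{6/5}$-norm $C(u(\tau-u)/\tau)^{-1/4}$. Hence $\int_0^\tau\mathbb E|V_\varphi(b_u)|\,du\le C\|V_\varphi\|_6\tau^{3/4}$. The Feynman--Kac formula and Jensen's inequality give
\[
e^{-\tau h_\varphi}(z,y)\geq(4\pi\tau)^{-3/2}\exp\Big(-\frac{|z-y|^2}{4\tau}-C\tau^{3/4}\Big).
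\]
We insert this into $\psi_\varphi=e^{-\kappa^2\tau}e^{-\tau h_\varphi}\psi_\varphi$ with $\tau=\ell/(2\kappa)$, and obtain
\[
\psi_\varphi(z)\geq e^{-\kappa\ell-C\ell^{3/4}}\int_{|y-x|\le1}\psi_\varphi(y)\,dy .
\]
By the subsolution estimate \cite[Thm.~C.1.2]{S}, the integral is at least $c\,\psi_\varphi(x)$, where $c$ depends only on the bounds for $\|V_\varphi\|_6$ and $\kappa$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\delta=\eP/4-\Ffun(\varphi)>0$, then $\ln\Lambda(\varphi)\geq-\pi^2\sqrt\mu\,\delta^{-1}-C\delta^{-3/4}$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\varphi)$ and $e=e(\varphi)$. Since $\delta\le|\eP|$, we may assume that $\Lambda$ is smaller than a suitable universal constant. Then $e+\Lambda<0$ is an eigenvalue. Let $u_1$ be a corresponding real normalized eigenfunction, and put $u_0=\psi_\varphi$ and $f=u_1/u_0$. These functions are $C^1$ because $V_\varphi\in L^6$. By \eqref{eq:gsr}, $\int u_0^2|\nabla f|^2=\Lambda$.

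\textbf{Step 1}: The determinant
\[
S(x,y)=u_0(x)u_1(y)-u_1(x)u_0(y)=u_0(x)u_0(y)\big(f(y)-f(x)\big)
\]
is small near the diagonal. Indeed, let $d\geq2$ and $z=x+\tau(y-x)$. By the Cauchy--Schwarz inequality and the symmetry in $x$ and $y$,
\[
\iint_{|x-y|\le d}S^2\le2d^2\int_0^{1/2}d\tau\iint_{|x-y|\le d}u_0(x)^2u_0(y)^2|\nabla f(z)|^2\,dx\,dy .
\]
We bound $u_0(x)$ in terms of $u_0(z)$ by Lemma~\ref{lem:harnack} with $\ell=d/2$. Then we change variables from $x$ to $z$, with Jacobian at most $8$. The result is
\begin{equation}\label{eq:S}
\iint_{|x-y|\le d}S^2\le e^{\kappa d+C_1d^{3/4}}\Lambda .
\end{equation}
We fix $d$ by requiring the right side to equal $d^{-4}$. As $\Lambda$ is small, $d\geq2$.

\textbf{Step 2}: We construct two almost ground states that are far apart. Write $(u_0,u_1)=\varrho(\cos\vartheta,\sin\vartheta)$ with $\vartheta=\arctan f$. For a constant $\vartheta_0$ let $p=\sin^2(\vartheta-\vartheta_0)$ and
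\[
g_1=\varrho\,(\tfrac18-p)_+,\qquad g_2=\varrho\,(p-\tfrac14)_+ .
\]
These are Lipschitz functions of $(u_0,u_1)$, so they lie in $H^1$. Orthonormality of $u_0$ and $u_1$ gives $\int\varrho^2=2$ and $\int\varrho^2p=1$. Hence $\int\varrho g_2\geq1/2$ and $\|g_2\|_2^2\geq1/8$. The average of $\|g_1\|_2^2$ over $\vartheta_0\in[0,\pi]$ is a positive universal constant, so we can choose $\vartheta_0$ with $\|g_1\|_2\geq c$. From now on $g_1$ and $g_2$ denote the normalized functions.

Each $g_j/u_0$ is a function of $f$ with Lipschitz constant at most $C$. By \eqref{eq:gsr},
\begin{equation}\label{eq:gj}
\langle g_j,h_\varphi g_j\rangle\le e+C\Lambda\le e+Cd^{-4},
\end{equation}
and in particular $\|\nabla g_j\|_2\le C$. Since $\sin^2a-\sin^2b=\sin(a-b)\sin(a+b)$, we have
\[
|S(x,y)|=\varrho(x)\varrho(y)|\sin(\vartheta(y)-\vartheta(x))|\geq\varrho(x)\varrho(y)|p(y)-p(x)|\geq c\,g_1(x)g_2(y).
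\]
We use this and \eqref{eq:S} in the region $|x-y|\le d$, together with the Cauchy--Schwarz and Hardy inequalities. This gives
\begin{equation}\label{eq:coulomb}
\langle\sigma_{g_1},\sigma_{g_2}\rangle=2\pi^2\iint\frac{g_1(x)^2g_2(y)^2}{|x-y|}\le\frac{2\pi^2}{d}+\frac{C}{d^2}\Big(\iint\frac{g_1(x)^2g_2(y)^2}{|x-y|^2}\Big)^{1/2}\le\frac{2\pi^2}{d}+\frac C{d^2}.
\end{equation}

\textbf{Step 3}: For $m\in[\frac12,1]$, minimizing over the field shows that
\[
m\sum_{j=1}^2\langle g_j,h_\varphi g_j\rangle+\|\varphi\|_2^2\geq\sum_{j=1}^2\Efun(\sqrt m\,g_j)-2m^2\langle\sigma_{g_1},\sigma_{g_2}\rangle .
\]
Put $2m=1+\tau$. With \eqref{eq:scaling}, \eqref{eq:gj} and \eqref{eq:coulomb} we obtain
\[
\Ffun(\varphi)+\tau e\geq(1+\tau)^3\frac{\eP}{4}-(1+\tau)^2\frac{\pi^2}{d}-\frac C{d^2},\qquad0\le\tau\le1 .
\]
The choice $\tau=0$ gives $\delta\le\pi^2/d+C/d^2$, hence $d\le\pi^2/\delta+C$. The choice $\tau=d^{-1/2}$, together with $\Ffun(\varphi)<\eP/4$, gives $\kappa^2\le\mu+Cd^{-1/2}$. By the definition of $d$,
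\[
-\ln\Lambda=\kappa d+C_1d^{3/4}+4\ln d\le\sqrt\mu\,d+Cd^{3/4}\le\pi^2\sqrt\mu\,\delta^{-1}+C\delta^{-3/4}.\qedhere
\]
\end{proof}

\subsection{Two-well states}

Let $\ee=(1,0,0)$ and $x^*=(-x_1,x_2,x_3)$. For a function $f$ and a large parameter $r$ we write
\[
f^+(x)=f(x-r\ee),\qquad f^-(x)=f^+(x^*),\qquad D(x)=\min_\pm|x\mp r\ee| .
\]
The field of two half polarons at distance $2r$ is $\varphi^{(r)}=-\sigma_{Q^+}-\sigma_{Q^-}$. The next lemma is an Agmon-type estimate.

\begin{lemma}\label{lem:agmon}
There are $\eps_0,C>0$ with the following property. Suppose that $r^{-1/2}\le\eps\le\eps_0$, that $V_\varphi$ is even in $x_1$, and that $\pm(V_\varphi-V_{\varphi^{(r)}})\le\eps(1-\Delta)$. Then, with $\gamma=\sqrt\mu-C\eps\geq\sqrt\mu/2$,
\[
e(\varphi)\le-\mu/2,\qquad\|e^{\gamma D}\psi_\varphi\|_2\le e^{C/\eps},\qquad\Lambda(\varphi)\le e^{-2\gamma r+C/\eps}.
\]
\end{lemma}

\begin{proof}
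The trial function $Q^+$ gives $e(\varphi)\le-\mu+C_1\eps$. Newton's theorem gives $h_\varphi\geq-\eps-C(1+D)^{-1}$. Let $\gamma^2\le\mu-(C_1+3)\eps$ and $u=e^{\gamma\min(D,j)}\psi_\varphi$. By \eqref{eq:gsr} we have $\langle u,(h_\varphi-e(\varphi))u\rangle\le\gamma^2\|u\|_2^2$, and therefore
\[
2\eps\|u\|_2^2\le C\int\frac{u^2}{1+D}\le\eps\|u\|_2^2+Ce^{C/\eps}.
\]
Letting $j\to\infty$ proves the second bound. It implies that $p=\int_{|x_1|\le1}\psi_\varphi^2\le e^{-2\gamma r+C/\eps}\le1/2$. Let $f=\max(-1,\min(x_1,1))$. Since $\psi_\varphi$ is even in $x_1$, it is orthogonal to $f\psi_\varphi$. Thus \eqref{eq:gsr} gives $\Lambda(\varphi)\le p/(1-p)$.
\end{proof}

We now set the two wells in motion. Fix $\beta\geq0$; later $\beta=\alpha^{-2}$ will correspond to \eqref{eq:LP} and $\beta=0$ to \eqref{eq:limit}. Constants may depend on $\beta$, and $r$ is always sufficiently large. A prime denotes $\partial_r$, and $O(r^{-\infty})$ means $O(r^{-j})$ for every $j$.

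Let $\cS$ be the space of Schwartz functions that depend only on $x_1$ and $x_2^2+x_3^2$. A function of $|x_1|$ and $x_2^2+x_3^2$ is called \emph{symmetric}; both \eqref{eq:LP} and \eqref{eq:limit} preserve this property. Let $\hh$ and $\hh_{\pm1}$ be the spaces of symmetric pairs $w=(\xi,\eta)$ in $L^2\times L^2$ and $H^{\pm1}\times L^2$, respectively. The norm of $\hh$ is $\|\cdot\|$. We set $J(\xi,\eta)=(\beta\xi,\eta)$. Adjoints refer to the real inner product $(f\,|\,g)=\Re\langle f,g\rangle$.

\begin{lemma}[Approximate solution]\label{lem:approx}
There is a smooth map $[0,z_0]\ni z\mapsto(q,n,v,\omega)\in\cS^2\times\R^2$ with
\[
q=Q+O(z),\quad n=-Q^2+O(z),\quad v=v_1z+O(z^2),\quad\omega=\mu+O(z^2),\quad v_1>0,
\]
and with the following property. For $z=r^{-1/2}$ let $U=(\Psi,\Phi)=(q^++q^-,B(n^++n^-))$ and
\[
\cR=\big((h_\Phi+\omega)\Psi,\ \Phi+\sigma_\Psi\big)-ivJU' .
\]
Then $\|\Psi\|_2=1$ and $\|\cR\|+\|\cR'\|=O(r^{-\infty})$.
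\end{lemma}

The proof is given in Appendix~\ref{appA}. Linearizing at $U$ leads to the symmetric real-linear operator
\[
\cL w=\big((h_\Phi+\omega)\xi+V_\eta\Psi,\ \eta+2B\Re(\overline\Psi\xi)\big).
\]
Let $\Pi$ be the projection onto
\[
\cX=\{w\in\hh\,:\,\langle\Psi,\xi\rangle=0,\ \langle JU',w\rangle=0\}
\]
along the complex span of $Z_1=vU'$ and $Z_2=(i\Psi,0)$. Explicitly, $w=\Pi w+A_1Z_1+A_2Z_2$, where
\begin{equation}\label{eq:A}
\langle JU',w\rangle=\langle JU',U'\rangle\,vA_1+\beta\nu A_2,\qquad-i\langle\Psi,\xi\rangle=\nu\,vA_1+A_2 .
\end{equation}
Here $\nu=-i\langle\Psi,\Psi'\rangle$ is real and tends to $0$ as $r\to\infty$, while $\langle JU',U'\rangle$ has a positive limit. So \eqref{eq:A} is a uniformly invertible system for $(vA_1,A_2)$ with real coefficients.

\begin{lemma}[The linearization in a moving frame]\label{lem:T}
There is a complex-linear antisymmetric operator $X$ which commutes with $J$, is bounded on $\hh$ and $\hh_{\pm1}$, and is $C^1$ in $r$, such that
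\[
\cT=\Pi^*(\cL+ivJX)\Pi+(1-\Pi)^*(1-\Pi)
\]
has the following properties. For an operator $M$ we write $\cD M=M'+[X,M]$.
\begin{enumerate}
\item[(a)] $c\|w\|_{\hh_1}^2\le(w\,|\,\cT w)\le C\|w\|_{\hh_1}^2$.
\item[(b)] $\|\cD\cT\|_{\hh_1\to\hh_{-1}}+\|\cD\Pi\|_{\hh\to\hh}\le Cr^{-1}$.
\item[(c)] Let $\cT_0w=((-\Delta+\omega+V_\Phi(0))\xi,\eta)$ and $\cK=\cT-\cT_0$. Then $\|\cK\|_{\hh\to\hh}\le C$ and $\|\cK(\xi,0)\|\le Cr^{-3/2}\|\langle x\rangle^2\xi\|_{H^1}$.
\end{enumerate}
\end{lemma}

This is proved in Appendix~\ref{appB}. From now on $r=r(s)$ is a fixed solution of $\dot r=v(r)$ with $r(0)$ large, where the dot denotes $\partial_s$. Thus $r(s)\sim(3v_1s/2)^{2/3}$ as $s\to\infty$. In particular, $v/r$ and $r^{-3/2}$ are of order $s^{-1}$.

\begin{lemma}[Linear estimate]\label{lem:linear}
Let $G\in C_c^\infty(\R^3)$ be real and radial, with $G=0$ if $\beta=0$, and let $C_1>0$. There are $p_0,s_*,C$ such that the following holds for $p\geq p_0$, $C_2>0$ and $s_*\le s_1\le S$. If $w\in C([s_1,S];\hh_1)$ satisfies $Jw(S)=0$ and
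\begin{equation}\label{eq:lin}
iJ(\dot w+vXw)=\cT w+2\cos s\,(G\xi,0)+F,\qquad\|F\|\le C_1s^{-1}\|w\|+C_2s^{-p},
\end{equation}
then $\|w(s)\|\le CC_2s^{1-p}$ on $[s_1,S]$.
\end{lemma}

\begin{proof}
For $\lambda\in\R$ let $R_\lambda=(\cT-i\lambda J)^{-1}$. By (a) and the Lax--Milgram lemma, these operators are uniformly bounded from $\hh_{-1}$ to $\hh_1$, and $R_\lambda^*=R_{-\lambda}$. Put $y=iJw$ and
\[
N_\lambda=(y\,|\,R_\lambda y)=(R_{\pm\lambda}y\,|\,\cT R_{\pm\lambda}y).
\]
Writing $\cT w=(\cT+i\lambda J)w-\lambda y$ and using $(w\,|\,y)=0$, we find $(\cT w\,|\,R_\lambda y)=-\lambda N_\lambda$. Since $N_\lambda=N_{-\lambda}$, the term $\cT w$ in \eqref{eq:lin} does not contribute to $\dot N_\lambda$. With $\cD R_\lambda=-R_\lambda(\cD\cT)R_\lambda$ we get
\begin{equation}\label{eq:Ndot}
\dot N_\lambda=-v\big(R_{-\lambda}y\,\big|\,(\cD\cT)R_\lambda y\big)+\big(y\,\big|\,(R_\lambda+R_{-\lambda})\big[2\cos s\,(G\xi,0)+F\big]\big).
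\end{equation}
By (a) and (b), the first term is at most $Cs^{-1}N_\lambda$ in modulus.

Let $\beta>0$, and set $N=\int_\R N_\lambda\,d\lambda$ and $R^0_\lambda=(\cT_0-i\lambda J)^{-1}$. The identities
\[
R_\lambda-R^0_\lambda=-R_\lambda\cK R^0_\lambda=-R^0_\lambda\cK R_\lambda
\]
show that $\|R_\lambda\|_{\hh\to\hh}\le C\langle\lambda\rangle^{-1}$. They also show that $\|R_\lambda f\|_{\hh_1}$ and $\|R_\lambda^0f\|_{\hh_1}$ are comparable for all $f$, uniformly in $\lambda$. Hence the positive operators $R_\lambda+R_{-\lambda}$ and $R^0_\lambda+R^0_{-\lambda}$ are comparable. As $\cT_0$ is positive and commutes with $i$ and $J$,
\begin{equation}\label{eq:R0}
\int_\R(R^0_\lambda+R^0_{-\lambda})\,d\lambda=2\pi J^{-1}.
\end{equation}
Thus $N$ is comparable to $\|w\|^2$. By the Cauchy--Schwarz inequality, \eqref{eq:Ndot} is integrable in $\lambda$, and $F$ contributes at most $C\|w\|\|F\|$ to $\dot N$.

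If $R_{\pm\lambda}$ is replaced by $R^0_{\pm\lambda}$, the contribution of $G$ vanishes, by \eqref{eq:R0} and $(i\xi\,|\,G\xi)=0$. To bound the error of this replacement we use (c) and Plancherel's theorem:
\[
\|R_\lambda\cK R^0_\lambda(G\xi,0)\|\le\frac{C}{\langle\lambda\rangle r^{3/2}}\big\|\langle x\rangle^2(-\Delta+\omega+V_\Phi(0)-i\beta\lambda)^{-1}G\xi\big\|_{H^1}\le\frac{C\|\xi\|_2}{\langle\lambda\rangle^{3/2}s}.
\]
The right side is integrable in $\lambda$. Altogether,
\begin{equation}\label{eq:gronwall}
|\dot N|\le C_0s^{-1}N+CC_2s^{-p}N^{1/2},\qquad\|w\|\le C(N^{1/2}+C_2s^{-p}),
\end{equation}
with $C_0$ and $C$ independent of $p$ and $C_2$.

For $\beta=0$ we take $N=N_0$, which is comparable to $\|\eta\|_2^2$ by (a). The first component of $\cT w+F$ now vanishes. Hence $(w\,|\,\cT w)\le C\|w\|_{\hh_1}(\|\eta\|_2+\|F\|)$, so that $\|w\|\le C(\|\eta\|_2+\|F\|)$. For large $s$, this and \eqref{eq:Ndot} again give \eqref{eq:gronwall}.

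In both cases $N(S)=0$. Integrating \eqref{eq:gronwall} yields $N(s)^{1/2}\le CC_2\int_s^S(u/s)^{C_0/2}u^{-p}\,du$. The claim follows with $p_0=C_0/2+2$.
\end{proof}

\section{Proof of the Main Results}
\label{section3}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Conservation of energy gives $\Ffun(\varphi_t)\le\Gfun(\psi_t,\varphi_t)\le E$, so $\Lambda(\varphi_t)\geq\Lambda_*(E)$. This is optimal, since any $\varphi$ with $\Ffun(\varphi)\le E$ occurs in the admissible initial datum $(\psi_\varphi,\varphi)$. Lemma~\ref{lem:lower} gives the lower bound on $\Lambda_*(E)$ in \eqref{eq:asymp}.

As $\Lambda_*(E)\le\Lambda(\varphi_{\rm P})$, it suffices to prove the upper bound for small $\delta$. We have $I=\langle\sigma_{Q^+},\sigma_{Q^-}\rangle=\pi^2/(4r)+O(r^{-2})$. The trial function $\sqrt2\,Q^+$ gives $e(\varphi^{(r)})\le-\mu-4I$, while $\|\varphi^{(r)}\|_2^2=|\eP|/2+2I$. Hence
\[
\Ffun(\varphi^{(r)})\le\frac{\eP}4-\frac{\pi^2}{2r}+\frac C{r^2}.
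\]
This is at most $E$ if $2r=\pi^2/\delta-C'$ with a sufficiently large constant $C'$. Lemma~\ref{lem:agmon} with $\eps=r^{-1/2}$ then gives $\ln\Lambda_*(E)\le-\pi^2\sqrt\mu\,\delta^{-1}+C\delta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
For (i) we take $\beta=\alpha^{-2}$ and use the time $s=t/\alpha^2$. Then \eqref{eq:LP} reads $i\beta\dot\psi=h_\varphi\psi$, $i\dot\varphi=\varphi+\sigma_\psi$. For (ii) we take $\beta=0$, and a solution means a pair $(\psi,\varphi)=(\psi_\phi,\phi)$ with $\phi$ solving \eqref{eq:limit}. In both cases we construct a solution of energy $E$ on a half-line $[s_0,\infty)$ with $\Lambda(\varphi)\le Ce^{-cr(s)}$. After a shift of time this proves (i), and by Lemma~\ref{lem:limit} it also proves (ii).

\textbf{Step 1}: \emph{Solutions with data at a late time.} Choose a real radial $G\in C_c^\infty$ such that $g=B^{-1}G$ satisfies $\|g\|_2^2=E-\eP/4$. The scaling $G\mapsto\lambda^{1/2}G(\lambda\,\cdot)$ preserves $\|g\|_2$, so we may take $\|G\|_\infty$ as small as we like. For large $S$ consider the symmetric solution
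\begin{equation}\label{eq:decomp}
\psi=e^{i\theta}(\Psi+\xi),\qquad\varphi=\Phi+e^{-is}g+\eta,\qquad w=(\xi,\eta),
\end{equation}
specified as follows. If $\beta>0$, then $\theta(s)=\beta^{-1}\int_0^s\omega$ and $w(S)=0$. If $\beta=0$, then $\eta(S)=0$, and $\theta(s)$ is chosen so that $\langle\Psi,\Psi+\xi\rangle\geq0$. The energy is bounded uniformly in $S$, hence so is $\|\xi\|_{H^1}$.

We only consider large times $s$ at which $\|\eta\|_2\le s^{-1}$. Since $V_{e^{-is}g}=2G\cos s$ is small, Lemma~\ref{lem:agmon} then applies to $\varphi$ with $\eps=\eps_0$. In particular, for $\beta=0$ the solution can be continued, and $\|G\psi\|_2=O(s^{-\infty})$.

Put $b=0$ and $G_\beta=G$ if $\beta>0$. Put $b=-e(\varphi)-\omega$ and $G_\beta=0$ if $\beta=0$. We claim that
\begin{equation}\label{eq:elliptic}
\|\xi\|_{H^1}+|b|\le C\|\eta\|_2+O(s^{-\infty})\qquad\text{if }\beta=0 .
\end{equation}
Indeed, $\rho=\|(h_\varphi+\omega)\Psi\|_2$ is bounded by the right side, and $b\geq-\rho$ by the variational principle. Write $\Psi+\xi=a\Psi+\zeta$ with $\zeta\perp\Psi$ and $0\le a\le1$. Then $(\zeta,0)\in\cX$. Lemma~\ref{lem:T}(a), the smallness of $G$ and the eigenvalue equation give
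\[
c\|\zeta\|_{H^1}^2\le\langle\zeta,(h_\varphi+\omega+b)\zeta\rangle=-a\langle\zeta,(h_\varphi+\omega)\Psi\rangle\le\rho\|\zeta\|_2 .
\]
Moreover, $1-a\le\|\zeta\|_2^2$, and testing the eigenvalue equation with $\Psi$ gives $a|b|\le\rho$. This proves \eqref{eq:elliptic}.

In both cases, inserting \eqref{eq:decomp} into the equations yields
\begin{equation}\label{eq:w}
iJ\dot w=\cL w+2\cos s\,(G_\beta\xi,0)+b(\Psi,0)+F,
\end{equation}
where
\[
F=\cR+\big(V_\eta\xi+b\xi+2\cos s\,[G(\Psi+\xi)-G_\beta\xi],\ B|\xi|^2\big).
\]
By \eqref{eq:basic}, \eqref{eq:elliptic} and the bound on $\|\xi\|_{H^1}$, we have $\|F\|\le C\|w\|^{3/2}+O(s^{-\infty})$.

\textbf{Step 2}: \emph{A bound uniform in $S$.} Let $k\geq10$ be large, and suppose that $\|w\|\le s^{-k}$ on $[s_1,S]$. We show that then
\begin{equation}\label{eq:boot}
\|w\|\le Cs^{-k-1/3}\quad\text{on }[s_1,S],
\end{equation}
with $C$ independent of $s_1$ and $S$. The bounds on $\cR'$ and $\cR$ mean that
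\begin{equation}\label{eq:Z}
iJ\dot Z_1=\cL Z_1+v\omega'(\Psi,0)+O(s^{-\infty}),\qquad iJ\dot Z_2=\cL Z_2+O(s^{-\infty}).
\end{equation}
By normalization, $(\Psi\,|\,\Psi')=0$ and $2(\Psi\,|\,\xi)=-\|\xi\|_2^2$. Also $\|G\Psi\|_2+\|G\Psi'\|_2=O(s^{-\infty})$. Therefore \eqref{eq:w} gives
\[
\partial_s(iJZ_1\,|\,w)=v\omega'(\Psi\,|\,\xi)-(Z_1\,|\,F)+O(s^{-\infty})=O(s^{-3k/2}).
\]
The quantity $(iJZ_1\,|\,w)=v\Im\langle JU',w\rangle$ vanishes at $S$, so it is $O(s^{1-3k/2})$.

Decompose $w=\tilde w+A_1Z_1+A_2Z_2$ with $\tilde w=(\tilde\xi,\tilde\eta)=\Pi w$. Taking imaginary parts in \eqref{eq:A} shows that $|\Im A_1|+|\Im A_2|\le Cs^{-p}$, where $p=3k/2-2$. By \eqref{eq:w} and \eqref{eq:Z},
\begin{equation}\label{eq:wtilde}
iJ\big(\dot{\tilde w}+\dot A_1Z_1+\dot A_2Z_2\big)=\cL\tilde w+2\cos s\,(G_\beta\tilde\xi,0)+(b-v\omega'\Re A_1)(\Psi,0)+O(s^{-p}).
\end{equation}
We apply $\Pi^*$ to this equation. It annihilates all complex multiples of $JZ_1$, $JZ_2$ and $(\Psi,0)$, and it changes $(G_\beta\tilde\xi,0)$ by $O(s^{-\infty})$. Furthermore,
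\[
\Pi^*J=J\Pi,\qquad(1-\Pi)(\dot{\tilde w}+vX\tilde w)=v(\cD\Pi)\tilde w .
\]
By Lemma~\ref{lem:T}(b), $\tilde w$ thus solves an equation of the form \eqref{eq:lin}, with $G_\beta$ in place of $G$ and with $C_1$ independent of $k$. Also $J\tilde w(S)=\Pi^*Jw(S)=0$. We fix $k$ so large that $p\geq p_0$. Lemma~\ref{lem:linear} gives $\|\tilde w\|\le Cs^{3-3k/2}\le Cs^{-k-2}$.

It remains to bound $A_1$ and $A_2$. Differentiating the conditions that define $\cX$ shows that $\langle JU',\dot{\tilde w}\rangle$ and $\langle\Psi,\dot{\tilde\xi}\rangle$ are $O(\|\tilde w\|)$. If $\beta>0$, we take the complex inner products of \eqref{eq:wtilde} with $U'$ and $(\Psi,0)$. Since $\omega'=O(r^{-2})=O(s^{-4/3})$, we obtain
\[
v|\dot A_1|+|\dot A_2|\le C\big(\|\tilde w\|+s^{-4/3}\|w\|+s^{-p}\big)\le Cs^{-k-4/3}.
\]
Integration from $S$ gives $v|A_1|+|A_2|\le Cs^{-k-1/3}$, and \eqref{eq:boot} follows. If $\beta=0$, the inner product with $(0,\Phi')$ gives the same bound on $A_1$, and hence on $\eta=\tilde\eta+A_1v\Phi'$. Then \eqref{eq:boot} follows from \eqref{eq:elliptic}.

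By \eqref{eq:boot} and continuity, there is an $s_0$ independent of $S$ such that $\|w\|\le s^{-k}$ on $[s_0,S]$.

\textbf{Step 3}: \emph{The limit $S\to\infty$.} The solutions above are uniformly bounded in $\hh_1$, and $(\beta\psi,\varphi)$ is uniformly Lipschitz in $s$ with values in $\hh_{-1}$. Along a sequence $S\to\infty$, the pairs $(\beta\psi,\varphi)$ therefore converge weakly in $\hh_1$ for every $s\geq s_0$.

For $\beta=0$ the functions $\psi$ converge as well. Indeed, at fixed $s$ they are relatively compact in $L^2$ by Lemma~\ref{lem:agmon}. Any limit point is a nonnegative normalized eigenfunction of the limiting operator with negative eigenvalue, hence its ground state.

By Rellich's theorem, $(\psi,\varphi)\mapsto(V_\varphi\psi,\sigma_\psi)$ is weakly sequentially continuous from $\hh_1$ to $\hh$. So the limit solves the integrated equations, and is a solution. It has the form \eqref{eq:decomp} with $\|\eta\|_2\le s^{-k}$. Lemma~\ref{lem:agmon} gives $\Lambda(\varphi)\le Ce^{-cr(s)}$.

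Finally we compute the energy. As $s\to\infty$,
\[
E(s):=\Gfun(\Psi,\Phi+e^{-is}g)\longrightarrow2\Efun(Q)+\|g\|_2^2=E .
\]
By the conservation laws, the limiting solution is normalized and has energy $E$ once we know that $\|w\|_{\hh_1}\to0$. For $\beta=0$ this follows from \eqref{eq:elliptic}. For $\beta>0$, conservation of energy at finite $S$ gives $\|\nabla\xi\|_2^2=E(S)-E(s)+O(s^{-k})$. By weak lower semicontinuity, the limit satisfies $\|w\|_{\hh_1}^2\le E-E(s)+O(s^{-k})$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
\textbf{Negative energy.} The solution of \eqref{eq:limit} with $\phi_0=\varphi_0$ satisfies $e(\phi_s)\le\Ffun(\varphi_0)<0$, so it is global. The continuous function $\Lambda$ is positive on the compact set $\{\phi_s:|s|\le T\}$. Lemma~\ref{lem:limit} thus gives a uniform gap for $|t|\le T\alpha^2$ and all $\alpha$ above some $\alpha_0$.

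Now consider all $\psi_t$ with $\alpha\le\alpha_0$ and $|t|\le T\alpha_0^2$. They are bounded in $H^1$, and $|\partial_t\int\chi|\psi_t|^2|\le C\|\nabla\chi\|_\infty$ for bounded smooth $\chi$. So they form a relatively compact set in $L^2$, and the same holds for the $\sigma_{\psi_t}$. By \eqref{eq:duhamel}, the fields $\varphi_t$ with $\alpha\le\alpha_0$ and $|t|\le T\alpha^2$ lie in a compact subset of $\{\Ffun\le\Ffun(\varphi_0)\}$. On this set $\Lambda$ has a positive minimum. This proves (i).

\textbf{Positive energy.} Let $g=B^{-1}\langle x\rangle^{-1}\in L^2$ and $\varphi_0=i\lambda e^{i\tau}g$, with $\lambda>0$ and $0<\tau<1/2$. Then $V_{\varphi_0}=-2\lambda\sin\tau\,\langle x\rangle^{-1}$, so $e(\varphi_0)<0$. By continuity we can choose $\lambda$ with $\Ffun(\varphi_0)=E$, and then $\lambda\geq\sqrt E/\|g\|_2$.

The solution is radial. Newton's theorem and Hardy's inequality give $B^2|\psi_t|^2\le C_E\langle x\rangle^{-1}$, where $C_E$ depends only on $E$. At $t=2\tau\alpha^2$, the formula \eqref{eq:duhamel} yields
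\[
V_{\varphi_t}=\frac{2\lambda\sin\tau}{\langle x\rangle}-2\int_0^{2\tau}\sin(2\tau-u)\,B^2|\psi_{\alpha^2u}|^2\,du\geq\frac{2\lambda\sin\tau-4C_E\tau^2}{\langle x\rangle}.
\]
For small $\tau$ this is nonnegative. Then $h_{\varphi_t}\geq0$ and $\Lambda(\varphi_t)=0$ for every $\alpha$.

\textbf{Zero energy.} We construct a solution $\phi_s$ of \eqref{eq:limit} on $(0,1]$ with $\phi_s\to0$ as $s\to0$. This suffices. Indeed, $\overline{\phi_{1-s}}$ is then a solution on $[0,1)$ with $\Ffun=0$ whose gap tends to $0$ as $s\to1$. By Lemma~\ref{lem:limit}, \eqref{eq:slow} fails for $\varphi_0=\overline{\phi_1}$.

Let $\phi^j$ solve \eqref{eq:limit} with $\phi^j_0=-j^{-1}\sigma_Q$, $j\in\mathbb N$. For $0\le s\le1$, its potential is $V=-2B^2n_s$, where
\begin{equation}\label{eq:ns}
n_s=j^{-1}\cos s\;Q^2+\int_0^s\sin(s-u)\,\psi_{\phi^j_u}^2\,du,\qquad\int n_s\le1 .
\end{equation}
The first term keeps $e=e(\phi_s^j)$ below a negative constant depending on $j$, so $\phi^j$ exists on $[0,1]$. The potential is radial and non-decreasing. By rearrangement, the ground states are radially non-increasing, and hence so is $n_s$. The constants below do not depend on $j$; in particular $|e|\le C$.

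Let $m(R)=\int_{|x|\le R}n_s$. Then $m(R)/R^3$ is non-increasing, $m\le1$, and $dV/dR=4\pi^2m(R)/R^2$. Integration gives
\[
|V(R)|\le Cm(R)^{1/3}/R,\qquad V(R)-V(R/2)\geq c\,m(R)/R\geq cR^2|V(R)|^3 .
\]
A trial function supported in $|x|\le R/2$ shows that $e\le V(R/2)+4\pi^2R^{-2}$. Distinguishing whether or not $|V(R)|\le|e|/2$, we find
\[
V(R)-e\geq\min\big\{|e|/2,\ cR^2|e|^3-4\pi^2R^{-2}\big\}\geq2R^{-2}\qquad\text{for }R=C|e|^{-3/4},
\]
if $C$ is large. We apply \eqref{eq:gsr} with $f=0$ on $|x|\le R$, $f=1$ on $|x|\geq2R$ and $|\nabla f|\le1/R$. It follows that at least half of the mass of the ground state lies in $|x|\le2R$.

Let $a(\tau)=\min_{\tau\le s\le1}|e(\phi^j_s)|$. For $s\geq2\tau$, \eqref{eq:ns} now shows that $n_s$ has mass at least $c\tau^2$ in the ball of radius $Ca(\tau)^{-3/4}$. Thus $e(\phi_s^j)\le\pi^2L^{-2}-c\tau^2L^{-1}$ for every larger radius $L$. Taking $L=C\tau^{-2}a(\tau)^{-3/4}$ with $C$ large gives
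\[
a(2\tau)\geq c\tau^4a(\tau)^{3/4},\qquad0<\tau\le1/2 .
\]
Since $a(0)>0$, iterating this inequality gives $a(\tau)\geq c\tau^{16}$, uniformly in $j$.

Bounded sets of radial functions in $H^1$ are relatively compact in $L^{12/5}$. Hence all $\sigma_{\psi_{\phi^j_s}}$ lie in a compact subset of $L^2$. By Duhamel's formula and the Arzel\`a--Ascoli theorem, a subsequence of $\phi^j$ converges in $C([0,1];L^2)$. The limit satisfies $\phi_0=0$ and $e(\phi_s)\le-cs^{16}$, so it solves \eqref{eq:limit} on $(0,1]$.
\end{proof}

\appendix

\section{Appendix: Proof of Lemma \ref{lem:approx}}
\label{appA}

\textbf{Step 1}: \emph{The equations for one well.} In the coordinate $y=x-r\ee$, the potential of the left well is
\begin{equation}\label{eq:multipole}
\mathcal W(y)=4\pi^2\int\frac{\Re n(\tilde y)\,d\tilde y}{|2r\ee-y^*+\tilde y|}=4\pi^2\int\Re n(\tilde y)\Big(\frac{z^2}2-\frac{z^4}4(y_1+\tilde y_1)+\dots\Big)d\tilde y .
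\end{equation}
We first treat $q,n,v,\omega$ as formal power series in $z$, with coefficients $q_k,n_k\in\cS$ and $v_k,\omega_k\in\R$. Then $\partial_r=-\frac12z^3\partial_z$, and $\mathcal W$ is a formal series with polynomial coefficients. Define
\begin{align*}
E_1&=(-\Delta+\omega+2B^2\Re n+\mathcal W)q-i\beta v(\partial_r-\partial_1)q,& E_3&=\|q\|_2^2-\tfrac12,\\
E_2&=n+|q|^2-iv(\partial_r-\partial_1)n,& E_4&=v\,\partial_rP+\int|q|^2\partial_1\mathcal W,
\end{align*}
where $P=\beta\langle q,-i\partial_1q\rangle+\langle Bn,-i\partial_1Bn\rangle$ is the momentum. Integration by parts gives
\begin{equation}\label{eq:ids}
\Im\langle q,E_1\rangle=-\tfrac12\beta v\,\partial_rE_3,\qquad2(\partial_1q\,|\,E_1)+2(B\partial_1n\,|\,BE_2)=-E_4 .
\end{equation}

The operators $L_\pm$ are Fredholm. By Lemma~\ref{lem:Lpm}, the equation $L_\pm u=f\in\cS$ has an axially symmetric solution if $f\perp\partial_1Q$ (for $L_+$) or $f\perp Q$ (for $L_-$). This solution lies in $\cS$. To see this, iterate the equation: $(-\Delta+\mu)^{-1}$ preserves polynomial weights and gains two derivatives, while the other terms in $L_\pm$ gain a factor $\langle y\rangle^{-1}$.

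\textbf{Step 2}: \emph{Induction.} Start from $(q_0,n_0,v_0,\omega_0)=(Q,-Q^2,0,\mu)$. Suppose that the coefficients of order less than $k$ have been chosen, the others being zero, so that
\begin{equation}\label{eq:ind}
E_1,E_2,E_3=O(z^k),\qquad E_4=O(z^{k+3}).
\end{equation}
This holds for $k=1$. Let $f_1$ and $f_2$ be the coefficients of $z^k$ in $E_1$ and $E_2$. By \eqref{eq:ids},
\begin{equation}\label{eq:solv}
\Im f_1\perp Q,\qquad\Re f_1-2QB^2\Re f_2\perp\partial_1Q .
\end{equation}
The terms of order $k$ remove $f_1$ and $f_2$ provided that
\begin{gather*}
n_k=-2Q\Re q_k+iv_k\partial_1Q^2-f_2,\qquad L_-\Im q_k=-\beta v_k\partial_1Q-\Im f_1,\\
L_+\Re q_k=-\omega_kQ-\Re f_1+2QB^2\Re f_2 .
\end{gather*}
By \eqref{eq:solv}, these equations can be solved for arbitrary $v_k$ and $\omega_k$. Scaling gives $L_+(2Q+y\cdot\nabla Q)=-2\mu Q$, and $\langle Q,2Q+y\cdot\nabla Q\rangle=1/4\neq0$. We can therefore choose $\omega_k$ so that $E_3=O(z^{k+1})$. For $k=1$ we have $f_1=f_2=0$, and we take $\omega_1=0$ and $\Re q_1=0$.

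It remains to choose $v_k$. Since $L_-(y_1Q)=-2\partial_1Q$, we can take $\Im q_k=\frac12\beta v_ky_1Q$ plus a function independent of $v_k$. The new terms then change $P$ by $(Mv_k+c_k)z^k+O(z^{k+1})$. Here $c_k$ does not depend on $v_k$, $c_1=0$, and
\[
M=\beta^2/4+2\|\partial_1\sigma_Q\|_2^2>0
\]
is the Landau--Pekar mass of the half polaron in the slow time, compare \cite{FRS2}. The new terms change $\int|q|^2\partial_1\mathcal W$ only by $O(z^{k+4})$.

For $k=1$ we get $E_4=(\pi^2/4-Mv_1^2/2)z^4+O(z^5)$, and we choose $v_1=\pi/\sqrt{2M}$. For $k\geq2$, the coefficient of $z^{k+3}$ in $E_4$ changes by $-\frac12v_1((k+1)Mv_k+kc_k)$, so a suitable $v_k$ makes it vanish. This proves \eqref{eq:ind} for $k+1$.

\textbf{Step 3}: \emph{Summation.} By Borel's lemma, which holds for maps into the Fr\'echet space $\cS$, there are smooth functions of $z$ with the Taylor series just constructed. After multiplication by $q$, the expansion \eqref{eq:multipole} and its $r$-derivative are asymptotic expansions in $L^2$. Indeed, Taylor's formula applies for $|y|+|\tilde y|\le r$, and the complementary region contributes $O(r^{-\infty})$ by the rapid decay of $q$ and $n$. Hence $E_1$, $BE_2$ and their $r$-derivatives are $O(r^{-\infty})$ in $L^2$. The same is then true for
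\[
\cR=\big(E_1^++E_1^-,\ B(E_2^++E_2^-+2\Re\,\overline{q^+}q^-)\big).
\]
Finally, $\|q^++q^-\|_2-1$ vanishes to infinite order at $z=0$, together with all its derivatives. Dividing $q$ by $\|q^++q^-\|_2$ thus leaves its Taylor series unchanged and normalizes $\Psi$. \qed

\section{Appendix: Proof of Lemma \ref{lem:T}}
\label{appB}

\textbf{Step 1}: \emph{Coercivity of $\cL$ on $\cX$.} Let $w\in\cX\cap\hh_1$ and $\hat\eta=\eta+2B\Re(\overline\Psi\xi)$. Completing the square gives
\[
(w\,|\,\cL w)=\langle\xi,(h_\Phi+\omega)\xi\rangle-4\|B\Re(\overline\Psi\xi)\|_2^2+\|\hat\eta\|_2^2 .
\]
Choose a smooth real $j$ with $j(u)^2+j(-u)^2=1$ and $j=1$ on $[\frac12,\infty)$. Define real functions $f_1,f_2$ by $j(x_1/r)\xi=(f_1+if_2)^+$. By symmetry, $\|\xi\|_{H^1}\le C\|f_1+if_2\|_{H^1}$.

As $r\to\infty$, we have $\Psi-Q^+-Q^-\to0$ in $H^1$, $V_\Phi-V_{\varphi^{(r)}}\to0$ uniformly, and $Q^+B^2Q^-\to0$ in operator norm. The IMS localization formula thus gives
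\begin{equation}\label{eq:ims}
(w\,|\,\cL w)=2\langle f_1,L_+f_1\rangle+2\langle f_2,L_-f_2\rangle+\|\hat\eta\|_2^2+o(1)\|\xi\|_2^2 .
\end{equation}
The conditions $\langle\Psi,\xi\rangle=0$ and $(JU'\,|\,w)=0$ imply
\[
|\langle Q,f_1+if_2\rangle|\le o(1)\|\xi\|_2,\qquad|\langle\Xi,f_1\rangle|\le C\|\hat\eta\|_2+o(1)\|\xi\|_2,
\]
where $\Xi=\beta\partial_1Q+2QB^2\partial_1Q^2$. Write $f_1=a\,\partial_1Q+f_\perp$ with $f_\perp\perp\partial_1Q$. By axial symmetry, $f_\perp$ is orthogonal to all of $\ker L_+$. Since $\langle\Xi,\partial_1Q\rangle>0$, we get
\[
|a|\le C(\|f_\perp\|_2+\|\hat\eta\|_2)+o(1)\|\xi\|_2 .
\]
With $\langle f_1,L_+f_1\rangle=\langle f_\perp,L_+f_\perp\rangle$, Lemma~\ref{lem:Lpm} and \eqref{eq:ims} yield $(w\,|\,\cL w)\geq c\|w\|_{\hh_1}^2$.

\textbf{Step 2}: \emph{The operator $X$ and the proof of (a).} Let $\chi_0$ be smooth and odd, with $|\chi_0|\le1$ and $\chi_0=1$ on $[\frac12,\infty)$. For a constant $K\geq1$ we set
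\[
\chi=\chi_0(x_1/r),\qquad Y=\partial_1\big(1-Kr^{-1}\Delta\big)^{-1},\qquad X=\tfrac12(\chi Y+Y\chi),
\]
and we let $X$ act on both components of $w$. It is antisymmetric, and it commutes with complex conjugation, with the reflection $x\mapsto x^*$ and with rotations about the axis. Since $\|Y\|\le(r/K)^{1/2}$, we have $\|vX\|\le CK^{-1/2}$. We fix $K$ so large that $\cL+ivJX$ is still coercive on $\cX\cap\hh_1$. This proves (a).

We collect some estimates on $X$. From $\|Y'\|\le Cr^{-1/2}$ and $\|\chi'\|_\infty\le C/r$ we get $\|(vX)'\|\le C/r$. The convolution kernel $\mathcal Y$ of $Y$ satisfies $\int|x||\mathcal Y(x)|\,dx\le C$, by scaling. Hence $X$ differs from $\chi Y$ and from $Y\chi$ by $O(1/r)$ in norm. Let $y=x-r\ee$. Using $|1-\chi|\le C|y|/r$, $|\chi|\le C|x|/r$ and $\|Yf\|_2\le\|\nabla f\|_2$, we obtain
\begin{gather}
\|[\nabla,X]f\|_2+\|\langle y\rangle^{-1}(X-Y)f\|_2\le\frac Cr\|f\|_{H^1},\qquad\|Xf\|_2\le\frac Cr\|\langle x\rangle f\|_{H^1},\label{eq:X1}\\
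\|(X-Y)f\|_2\le\frac Cr\|\langle y\rangle f\|_{H^1},\qquad\|(X-Y)Bf\|_2\le\frac Cr\big(\|Bf\|_2+\|yf\|_2\big).\label{eq:X2}
\end{gather}
For the last bound we used $\|yYBf\|_2\le C(\|Bf\|_2+\|yf\|_2)$. This holds because the Fourier symbol of $YB$ is bounded and has gradient $O(1/|k|)$, uniformly in $r$.

The symbol $m(k)$ of $Y-\partial_1$ satisfies $|m|\le C|k|^3/r$ and $|\nabla m|\le C|k|^2/r$. Therefore
\[
|m(k)-m(l)|\le Cr^{-1}|k-l|\langle k-l\rangle\langle k\rangle\langle l\rangle .
\]
Let $u$ be a function for which $|k|\langle k\rangle\hat u$ is bounded in $L^1\cap L^2$. The Fourier transform of $[Y-\partial_1,u]f$ is then bounded by $Cr^{-1}\langle k\rangle$ times a convolution whose norm in $L^2\cap L^\infty$ is at most $C\|f\|_{H^1}$. Since $\langle k\rangle/|k|\in L^\infty+L^2$, we conclude that
\begin{equation}\label{eq:X3}
\|[Y-\partial_1,u]f\|_{H^{-1}}+\|B[Y-\partial_1,u]f\|_2\le Cr^{-1}\|f\|_{H^1}.
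\end{equation}
This applies to $u=\overline{q^+}$ and to $u=V^+:=2B^2\Re n^+$.

\textbf{Step 3}: \emph{Proof of (b).} The quadratic form of the symmetric operator $\cD\cL$ is
\begin{align*}
(w\,|\,(\cD\cL)w)&=\omega'\|\xi\|_2^2-2(\nabla\xi\,|\,[\nabla,X]\xi)\\
&\quad+\langle\xi,V_\Phi'\xi\rangle-2(V_\Phi\xi\,|\,X\xi)+4\big(\Re\eta\,\big|\,B(\overline{\Psi'}\xi-\overline\Psi X\xi)+XB(\overline\Psi\xi)\big).
\end{align*}
The first line is $O(r^{-1})\|w\|_{\hh_1}^2$ by \eqref{eq:X1}. The second line is real-linear in $(\Psi,V_\Phi)$. By symmetry, it equals twice the same expression with $(q^+,V^+)$ in place of $(\Psi,V_\Phi)$. Since $|V^+|\le C\langle y\rangle^{-1}$, the bounds \eqref{eq:basic}, \eqref{eq:X1} and \eqref{eq:X2} allow us to replace $X$ by $Y$ there, with an error $O(r^{-1})\|w\|^2_{\hh_1}$. The expression becomes
\[
\big\langle\xi,\big((V^+)'+[Y,V^+]\big)\xi\big\rangle+4\big(\Re\eta\,\big|\,B\big((\overline{q^+})'+[Y,\overline{q^+}]\big)\xi\big).
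\]
By \eqref{eq:X3} we may now replace $Y$ by $\partial_1$. What remains is $O(r^{-3/2})\|w\|^2$, because
\begin{equation}\label{eq:transport}
(f^+)'+\partial_1f^+=-\tfrac12r^{-3/2}(\partial_zf)^+
\end{equation}
for every smooth family $z\mapsto f\in\cS$. Together with $\cD(ivJX)=iJ(vX)'$, this shows that $\cD(\cL+ivJX)=O(1/r)$ as a map from $\hh_1$ to $\hh_{-1}$.

Next, \eqref{eq:transport}, \eqref{eq:X1}, \eqref{eq:X2} and the bound on $m$ give
\[
\|(\partial_r+X)f^+\|_{H^1}+\|(\partial_r+X)Bf^+\|_2\le C/r
\]
for such families, and by reflection the same holds for $f^-$. So $\partial_r+X$ maps each of the vectors $(\Psi,0)$, $U'$ and $JU'$ to a vector of size $O(1/r)$ in $\hh_1$. Since $X$ is antisymmetric, their mutual inner products have derivatives of size $O(1/r)$. By \eqref{eq:A}, $1-\Pi$ is a combination of rank-one operators formed from these vectors, with coefficients depending smoothly on the inner products. Hence $\cD\Pi=O(1/r)$ on $\hh$ and on $\hh_1$. The Leibniz rule for $\cD$ completes the proof of (b).

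\textbf{Step 4}: \emph{Proof of (c).} The operator $\cK_1=\cL+ivJX-\cT_0$ is uniformly bounded on $\hh$. We have
\[
|V_\Phi(x)-V_\Phi(0)|\le Cr^{-2}\langle x\rangle^2,\qquad\|\langle x\rangle^{-2}\Psi\|_{H^2}+\|\langle x\rangle^{-2}\Psi'\|_{H^2}\le Cr^{-2}.
\]
With \eqref{eq:basic}, the last bound in \eqref{eq:X1} and $v=O(r^{-1/2})$, this proves (c) for $\cK_1$. The difference $\cK-\cK_1$ has finite rank, and
\[
\|(\cK-\cK_1)w\|\le C\sum_{Z}\big(|\langle Z,w\rangle|+|\langle\cT_0Z,w\rangle|\big)+C\|\cK_1w\|,
\]
where $Z$ runs over $(\Psi,0)$, $U'$ and $JU'$. The same bounds therefore give (c) for $\cK$. \qed

\end{document}
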